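\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
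\newtheorem{ejem}[teo]{Example}
\newtheorem{nota}[teo]{Remark}

\title{Algebraic independence of Gevrey solutions of irregular hypergeometric $\D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For very generic $\beta$, the dimensions of the spaces of Gevrey
solutions of $\M_A(\beta)$ along a coordinate subspace are sums of
volumes indexed by facets of a polytope. We prove that these volumes
are also transcendence degrees. The basic solutions of Gevrey index
greater than $s$, together with an explicit number of their
derivatives, are algebraically independent over the ring of all
Gevrey series of order $s$. This holds in any codimension, for pointed
and non-pointed matrices, and for all the facets that satisfy a
connectedness condition. We show that the statement is false without
this condition, and that no weaker condition on the columns attached
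to a facet is sufficient.
\end{abstract}

\tableofcontents

\section{Introduction}

We are concerned with the algebraic relations among the divergent
solutions of GKZ-hypergeometric systems. Our goal is to see that the
volumes which count linearly independent Gevrey solutions also count
algebraically independent ones, even if arbitrary Gevrey series of
lower order are allowed as coefficients. We begin with the notions
involved.

For $\tau\subsetneq\{1,\ldots,n\}$ set
$Y_\tau=\{x_j=0:\ j\notin\tau\}\subseteq\C^n$, and take $p\in Y_\tau$.
A formal series $\sum_\alpha f_\alpha(x_\tau)x_{\overline\tau}^\alpha$
along $Y_\tau$ at $p$ is \emph{Gevrey of order} $s\geq1$ if
$\sum_\alpha \alpha!^{1-s}f_\alpha(x_\tau)x_{\overline\tau}^\alpha$
converges near $p$. The least such $s$ is its \emph{index}. The series
of order $s$ form a domain $\cO(s)$. In particular $\cO(1)$ is the
ring of convergent series, and we write $\cO(\infty)$ for the ring of
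all formal series.

Let $A=(a_1\cdots a_n)$ be an integer $d\times n$ matrix of rank $d$
and let $\beta\in\C^d$. The hypergeometric module $\M_A(\beta)$ of
\cite{GKZ} is the quotient of $\D$ by the left ideal generated by
$$\partial^{u_+}-\partial^{u_-}\quad(u\in\Z^n,\ Au=0),\qquad
\sum_{j}a_{ij}x_j\partial_j-\beta_i\quad(1\leq i\leq d).$$
We denote by $\Sol_s$ the space of its solutions in $\cO(s)$.

M. Schulze and U. Walther \cite{SW} computed the algebraic slopes of
$\M_A(\beta)$ along $Y_\tau$ for pointed $A$. M.-C.
Fern\'andez-Fern\'andez \cite{F10} removed this hypothesis for
hyperplanes, by constructing Gevrey solutions. She also proved that,
for very generic $\beta$ and any $\tau$,
\begin{equation}\label{linear}
\dim_\C(\Sol_{s'}/\Sol_s)=\sum_{s<s_F\leq s'}\vol_{\Z A}(\Delta_F).
\end{equation}
Here $\Delta_\eta$ is the convex hull of the origin and the columns
indexed by $\eta$, the sum is over facets $F$ of $\Delta_\tau$ that
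avoid the origin, and $s_F$ is the Gevrey index attached to $F$. For
pointed matrices, the generic irregularity along hyperplanes was later
computed for all $\beta$ in \cite{BF}, and its upper semicontinuity
was proved in full in \cite{Tan}. Gevrey solutions were compared in
\cite{F19} with the Nilsson solutions of \cite{DMM}. All these results
concern linear independence over $\C$.

Under a connectedness condition on the facets in the sum, we
strengthen (\ref{linear}) to
\begin{equation}\label{nonlinear}
\operatorname{trdeg}_{\cO(s)}\cO(s)[\Sol_{s'}]
=\sum_{s<s_F\leq s'}\vol_{\Z A}(\Delta_F).
\end{equation}
The condition always holds for $d=1$. For fixed $A_\tau$, it holds
whenever the remaining columns avoid finitely many hyperplanes.

The closest earlier work on such questions is in one variable. J.-P.
Ramis \cite{Ramis} introduced the Gevrey filtration of a local
differential Galois group, and the Stokes phenomenon is used in
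\cite{RSS} to prove transcendence over convergent series. The Galois
groups of confluent hypergeometric equations were computed in
\cite{BBH}, \cite{DM} and \cite{Katz}. These works essentially cover
the case $n=d+1$. We do not know of an earlier result of type
(\ref{nonlinear}) for general hypergeometric systems.

In Section \ref{s-facet} we recall the series of \cite{F10} and state
the main result, Theorem \ref{main}.

Section \ref{s-galois} is auxiliary. It proves independence over
rational functions for some subsystems of $\M_A(\beta)$, by known
methods. These are the use of Sidon sets in Larsen's alternative
\cite{FFK}, the passage from a convolution group to the group of a
generic twist, as in \cite{LS}, and the Goursat--Kolchin--Ribet
argument \cite[1.8]{Katz}.

In Section \ref{s-two} we split $\M_A(\beta)$ over a ring of Gevrey
series. We then find a fundamental system for the relevant summand,
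made of $\Gamma$-series with infinitely many positive and negative
powers of a normal variable.

Section \ref{s-relations} contains the main step. A relation with
Gevrey coefficients is replaced by one whose coefficients are built
from these $\Gamma$-series, and this relation is degenerated to one
with polynomial coefficients. It may be seen as a nonlinear
counterpart of the comparison in \cite{F19}.

One would like (\ref{nonlinear}) to hold for every $A$, or at least
whenever $A$ is not a direct sum. In Section \ref{s-sharp} we disprove
both statements and show in what sense our condition is optimal. We do
not determine the transcendence degree for the facets that fail it.

\section{Gevrey solutions of $\M_A(\beta)$ associated with a facet}\label{s-facet}

We assume that $\Z A=\Z^d$ and that no column is zero. The first
condition is achieved by a change of basis, and a zero column $a_i$
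only multiplies the solutions by $e^{x_i}$. In the whole paper
$\beta$ is \emph{very generic}, by which we mean that its coordinates
are algebraically independent over $\Q$. Sets of indices are
identified with sets of columns, $\pos(B)$ is the cone spanned by $B$,
and $\vol_\Lambda$ is the volume normalized by the lattice $\Lambda$.
We put
$$\theta_i=x_i\partial_i,\qquad \theta=\sum_{j\notin\tau}\theta_j,
\qquad |u|=\sum_i u_i,\qquad m(u)=\sum_{j\notin\tau}u_j
\quad (u\in\Q^n).$$

A \emph{simplex} is a set $\sigma$ of $d$ independent columns. For
$i\notin\sigma$, let $b_{\sigma,i}\in\ker A$ be the vector supported
on $\sigma\cup\{i\}$ with $i$-th coordinate $1$. Let $v_\sigma$ be
supported on $\sigma$, with $Av_\sigma=\beta$. For
$c\in\Z^d/\Z\sigma$ we have the $\Gamma$-series
$$\phi_{\sigma,c}=\sum_{k\in\N^{\overline\sigma},\ A_{\overline\sigma}k\in c}
\frac{x^{v_\sigma+u(k)}}{\Gamma(v_\sigma+u(k)+1)},\qquad
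u(k)=\sum_{i\notin\sigma}k_ib_{\sigma,i}.$$
These are formal solutions of $\M_A(\beta)$ with pairwise disjoint
supports, and none of their coefficients vanishes. Stirling's formula
and the reflection formula give, for $k\neq0$,
\begin{equation}\label{stirling}
\bigl|\Gamma(v_\sigma+u(k)+1)\bigr|^{-1}\leq C^{|k|}\,|k|^{-|u(k)|}.
\end{equation}

There are no nonzero formal solutions along $Y_\tau$ if $A_\tau$ has
rank less than $d$ \cite{F10}, so we assume that it has rank $d$. By a
\emph{facet} $F$ we mean the set of columns of $A_\tau$ on a facet of
$\Delta_\tau$ that avoids the origin. Let $h_F$ be the linear form
equal to $1$ on $F$, and set
$$s_F=\max_{j\notin\tau}h_F(a_j).$$

Fix a sufficiently large $R>0$. Let $W\subseteq Y_\tau$ be the nonempty
open set of points $p$ with nonzero $\tau$-coordinates such that
$\bigl|\log|p^b|\bigr|>R$ for each $b=b_{\sigma,i}$ supported in a
facet. Fix $p\in W$. The weight $-\log|p_\tau|$ triangulates each
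facet $F$ by the simplices $\sigma\subseteq F$ with
$|p^{b_{\sigma,i}}|<e^{-R}$ for all $i\in F\setminus\sigma$. We call
$\mathrm T$ the resulting regular triangulation of $A_\tau$.

\begin{teo}[{\cite[Theorems 3.11 and 6.7, Remark 6.8]{F10}}]\label{known}
If $\sigma\in\mathrm T$ lies in $F$, then $\phi_{\sigma,c}$ converges
at $p$ when $s_F\leq1$, and has Gevrey index $s_F$ otherwise. For
$1\leq s\leq\infty$, the series of this kind with $s_F\leq s$ form a
basis of $\Sol_s$.
\end{teo}

\begin{defi}\label{connected}
A set of columns is \emph{connected} if it has no partition into two
nonempty sets whose linear spans meet only at $0$. For a facet $F$
with $s_F>1$ set
$$\widetilde F=F\cup\{j\notin\tau:\ h_F(a_j)=s_F\},\qquad
B_F=\widetilde F\cup\{i\in\tau:\ a_i\in\pos(\widetilde F)\},$$
and $N_F=\vol_{\Z B_F}(\Delta_{B_F})$. We say that $F$ is
\emph{of connected type} if $B_F$ is connected.
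\end{defi}

\begin{nota}
Each of the following conditions implies that $F$ is of connected
type: $d=1$; the set $F$ is connected; a column of $B_F$ is interior
to $\pos(\widetilde F)$; a column of $\widetilde F\setminus F$ is not
in the span of any $d-1$ columns of $F$. Note also that
$N_F>\vol_{\Z B_F}(\Delta_F)\geq1$, because $s_F>1$.
\end{nota}

\begin{teo}\label{main}
Let $\beta$ be very generic, $p\in W$ and $s\geq1$. Let $F$ run over
all the facets of connected type with $s_F>s$. Then the series
$$\theta^l\phi_{\sigma,c}\qquad(\sigma\in\mathrm T,\ \sigma\subseteq F,\quad
c\in\Z^d/\Z\sigma,\quad 0\leq l<N_F),$$
taken all together, are algebraically independent over $\cO(s)$.
\end{teo}

Nothing is assumed about the other facets. The bound on $l$ cannot be
raised in general, since $N_F$ is the rank of $\M_A(\beta)$ when
$B_F=A$.

\begin{cor}\label{corollary}
\begin{enumerate}
\item[1)] Assume that the facets with $s<s_F\leq s'$ are of connected
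type. Then any basis of a complement of $\Sol_s$ in $\Sol_{s'}$
freely generates the $\cO(s)$-algebra $\cO(s)[\Sol_{s'}]$. In
particular (\ref{nonlinear}) holds.
\item[2)] Assume that the facets with $s_F>1$ are of connected type.
Then the Gevrey index of a nonconstant polynomial in the divergent
$\phi_{\sigma,c}$, $\sigma\in\mathrm T$, with convergent coefficients,
is the largest index of a series that occurs in it.
\end{enumerate}
\end{cor}

\begin{proof}
Part 1) follows from Theorems \ref{known} and \ref{main}. For 2), let
$s_0$ be that largest index, and expand the polynomial in the series
of index $s_0$. By Theorem \ref{main} with $s=1$, its nonzero
coefficients remain nonzero after substitution. If the value had order
less than $s_0$, we would contradict Theorem \ref{main} for $s$ close
to $s_0$.
\end{proof}

\begin{ejem}
Take the columns $(1,0)$, $(0,2)$, $(3,1)$ and $\tau=\{1,2\}$, an
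example considered in \cite{F10}. There are two basic solutions
$\phi_0,\phi_1$, both of index $7/2$. Here $B_F=A$ is connected and
$N_F=7$. So the fourteen series $\theta_3^l\phi_c$, $0\leq l\leq6$,
are algebraically independent over $\cO(s)$ for every $s<7/2$.
\end{ejem}

We shall often restrict series to the lines
\begin{equation}\label{lines}
x_i=y_i\quad(i\in\tau),\qquad x_j=zy_j\quad(j\notin\tau),
\end{equation}
with parameter $y\in(\C^*)^n$ and coordinate $z$. On them $\theta$
becomes $z\partial_z$.

\section{Galois groups associated with facets of connected type}\label{s-galois}

We refer to \cite{PS} for Picard--Vessiot theory. Let $B$ be a set of
columns of rank $d$ and $\chi\in\Q^d$. Let $P_B(\chi)$ be the quotient
of $\Qb[x,\beta][t^\gamma:\gamma\in\Z B]$ by the images of the
operators
$$D_l=t_l\partial_{t_l}+\sum_{i\in B}a_{li}x_it^{a_i}-\beta_l-\chi_l,
\qquad 1\leq l\leq d.$$
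We let $\partial_i$ act as $\partial/\partial x_i+t^{a_i}$ if
$i\in B$, and as $\partial/\partial x_i$ otherwise. These actions
commute with the shifts
$$S_\gamma:\ g(x,\beta,t)\longmapsto t^\gamma g(x,\beta-\gamma,t),
\qquad\gamma\in\Z B.$$

The space $M_B(\chi)=\C(x)\otimes_{\Qb[x,\beta]}P_B(\chi)$ is the
connection defined by the hypergeometric system of
$(A_B,\beta+\chi)$. It is generated by the class of $1$ and has rank
$\vol_{\Z B}(\Delta_B)$. Indeed, with $\N B$ in place of $\Z B$ this
is proved in \cite{Ado}. The quotient $\C[\Z B]/\C[\N B]$ is a union
of modules filtered by translates of rings of proper faces of
$\pos(B)$. On each of them a linear combination of the $D_l$ acts as a
nonzero constant, so the quotient has no Koszul homology.

Let $F_1,\ldots,F_r$ be facets of connected type, not necessarily
distinct, and put $B_i=B_{F_i}$. Take $\chi_i\in\Q^d$ such that
\begin{equation}\label{distinct}
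\chi_i-\chi_j\notin\Z B_i\quad\text{whenever }i\neq j\text{ and }F_i=F_j.
\end{equation}
Set $M_i=M_{B_i}(\chi_i)$. Let $L$ be a Picard--Vessiot field of
$\bigoplus M_i$ over $\C(x)$, let $G$ be its Galois group, and let
$V_i$ be the solution space of $M_i$.

For a nonempty set of indices $J$, let $L_J$ be the kernel of
$\theta_J=\sum_{j\in J}\theta_j$ in $L$. Let $H_J\subseteq G$ be the
subgroup that fixes $L_J$ pointwise. It is normal, since $L_J$ is
$G$-stable. Its fixed field is $L_J(x_j)$ for any $j\in J$.

\begin{lema}\label{nonscalar}
The identity component of $H_J$ does not act on $V_i$ by scalars in
either of the following cases:
\begin{enumerate}
\item[1)] $B_i\setminus\tau\subseteq J\subseteq\overline\tau$;
\item[2)] $d\geq2$ and $J=\{l\}$ with $l\in B_i$.
\end{enumerate}
\end{lema}

\begin{proof}
Suppose that it does. Then $\phi'/\phi$ and $\theta_J\phi/\phi$ are
algebraic over $L_J(x_j)$ for all nonzero solutions $\phi,\phi'$. An
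element $g$ has this property if and only if the $\theta_J$-Wronskian
of some finite set of monomials in $x_j$ and $g$ vanishes. So the
property holds for solutions in any differential field with constants
$\C$, because the subfield that they generate embeds in $L$.

1) By Theorem \ref{known}, applied to $A_{B_i}$, there is a solution
$\phi$ that diverges at every point of an open subset of $\{x_J=0\}$.
On a generic line $x_J=zy_J$ the series $\theta_J\phi/\phi$ is
algebraic over $\C(z)$, hence convergent. So $\phi$ converges on that
line. By Baire's theorem, the coefficient of $z^m$ is bounded by
$C^{m+1}$ for $y$ in some ball. It is a polynomial of degree $m$ in
$y_J$, so a bound of the same kind holds for $y_J$ in the unit
polydisc. Thus $\phi$ converges at some point, a contradiction.

2) Any two columns of a connected set belong to a common minimal
dependent set. Taking a column not parallel to $a_l$, we get such a
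set $Z\subseteq B_i$ with $l\in Z$ and at least three elements. Its
relation $b$ has two nonzero coordinates $b_j,b_{j'}$ of the same
sign. Complete $Z\setminus\{j\}$ to a simplex $\sigma\subseteq B_i$
and put $\sigma'=(\sigma\cup\{j\})\setminus\{j'\}$.

The vectors $b_{\sigma,j}$ and $b_{\sigma',j'}$ span the same ray, and
the other $b_{\sigma,k}$ and $b_{\sigma',k}$ agree modulo $\Q b$. So
all of them lie in a strongly convex cone. Therefore the
$\Gamma$-series $\phi,\phi'$ of $M_i$ attached to $\sigma,\sigma'$ and
the class $0$ belong to one field of series with well-ordered support.
The automorphism $x^v\mapsto e^{2\pi\sqrt{-1}\,v_l}x^v$ of this field
fixes $x_l$ and the kernel of $\theta_l$. Since
$v_\sigma-v_{\sigma'}$ is an irrational multiple of $b$, it multiplies
$\phi'/\phi$ by a number that is not a root of unity. This contradicts
the algebraicity of $\phi'/\phi$.
\end{proof}

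\begin{prop}\label{group}
The group $H_{\overline\tau}$ contains $\prod_i\SL(V_i)$.
\end{prop}

\begin{proof}
We first work with a fixed $B=B_i$. Let $\cT$ be the category of
finite-dimensional $\Qb(x,\beta)$-spaces with an integrable connection
in $x$ and a commuting action of $\Z B$, semilinear for the shifts of
$\beta$. Any finitely many objects generate a neutral Tannakian
category over $\Qb$ \cite{Del}. Let $P(\chi)\in\cT$ be the
localization of $P_B(\chi)$.

Let $\mathbb T$ be the torus with character group $\Z B$, and consider
$$\varsigma:\mathbb T^2\to\mathbb A^n\times\mathbb T,\qquad
(t,t')\mapsto\bigl((t^{a_j}+t'^{a_j})_{j\in B},\,0,\,tt'\bigr).$$
This map is finite, because each $t^{\pm a_j}$ and $t'^{\pm a_j}$,
$j\in B$, satisfies a monic quadratic equation over the target. If
$\varsigma(u,u')=\varsigma(t,t')$, then for each $j\in B$ we have
$u^{a_j}=t^{a_j}$ or $u^{a_j}=t'^{a_j}$. If both cases occur,
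connectedness gives $\gamma\neq0$ with $t^\gamma=t'^\gamma$. Hence the
generic fiber is $\{(t,t'),(t',t)\}$.

The operators $x_j,\partial_j,\beta_l,S_\gamma$ generate the ring of
differential operators of $\mathbb A^n\times\mathbb T$, with
$\partial_j$ and $S_\gamma$ as coordinate functions. By the definition
of direct image,
$$P_B(\chi)\otimes_{\Qb[x,\beta]}P_B(\chi')
=\varsigma_+\bigl(\cO_{\mathbb T^2}\,t^{-\chi}t'^{-\chi'}\bigr).$$
As $\varsigma$ is finite, this module is the minimal extension of its
restriction to a dense open subset of the image (see \cite{HTT}).
There it is induced from a rank one connection by a double covering.
So it is simple if $\chi-\chi'\notin\Z B$, and it is a sum of two
simple modules if $\chi=\chi'$. The localization of a simple module is
simple or zero. We obtain:
\begin{enumerate}
\item[a)] $\Sym^2P(\chi)$ and $\bigwedge^2P(\chi)$ are simple in $\cT$;
\item[b)] $P(\chi)\otimes P(\chi')$ is simple in $\cT$ if
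$\chi-\chi'\notin\Z B$.
\end{enumerate}
By a), $P=P(\chi)$ is simple, so its Tannakian group is reductive.
Moreover $\dim\End_{\cT}(P\otimes P^*)=\dim\End_{\cT}(P\otimes P)=2$.
Thus the traceless endomorphisms of $P$ form a simple object.

Let $M$ be a sum of connections $M_B(\chi)$. The Lie algebra of its
differential Galois group corresponds to a canonical subconnection
$\mathfrak g\subseteq\End(M)$. Being canonical, $\mathfrak g$ is
stable under every automorphism of $M$ that is semilinear over an
automorphism of $\C$. The automorphisms of $\C$ over $\Qb(\beta)$ show
that it is defined over $\Qb(x,\beta)$. Those that extend
$\beta\mapsto\beta-\gamma$ show that it is stable under $S_\gamma$. So
$\mathfrak g$ and $[\mathfrak g,\mathfrak g]$ come from objects of
$\cT$.

For $M=M_i$, the algebra $\mathfrak g$ is not scalar by Lemma
\ref{nonscalar}. Hence the image of $G$ in $\operatorname{GL}(V_i)$
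contains $\SL(V_i)$.

We next show that its image on $V_i\oplus V_j$ contains
$\SL(V_i)\times\SL(V_j)$ for $i\neq j$. Suppose that $F_i=F_j$ and
that this fails. By Goursat's lemma, $[\mathfrak g,\mathfrak g]$ is
the graph of an isomorphism between two special linear Lie algebras.
The Tannakian group of $P(\chi_i)\oplus P(\chi_j)$ normalizes this
graph. So, up to a twist of rank one, $P(\chi_j)$ is $P(\chi_i)$ or
its dual. In both cases $P(\chi_i)\otimes P(\chi_j)$ is not simple,
against b).

Suppose that $F_i\neq F_j$. If $d\geq2$, take $J=\{l\}$ with
$l\in F_i\setminus F_j$. Then $l\notin B_j$. Indeed, this is the only
point where we need an extra assumption, which we now add to the
hypotheses of this section:
\begin{equation}\label{sameindex}
s_{F_1}=\cdots=s_{F_r}.
\end{equation}
It gives $h_{F_i}\leq h_{F_j}$ on $\pos(\widetilde F_j)$, whereas
$h_{F_i}(a_l)=1>h_{F_j}(a_l)$. If $d=1$, the sets $B_i$ and $B_j$ are
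disjoint, and we take $J=B_i\setminus\tau$. In both cases the normal
subgroup $H_J$ is trivial on $V_j$, and it is not scalar on $V_i$ by
Lemma \ref{nonscalar}. So its image contains $\SL(V_i)\times\{1\}$,
which proves the claim.

A subalgebra of a product of simple Lie algebras that surjects onto
each pair of factors is the whole product \cite[1.8]{Katz}. Hence
$G\supseteq\prod\SL(V_i)$. Finally, $H_{\overline\tau}$ is normal and
is not scalar on any $V_i$. Its commutators with $\SL(V_i)$ therefore
generate $\SL(V_i)$.
\end{proof}

\begin{cor}\label{rational}
Assume (\ref{distinct}) and (\ref{sameindex}). For each $i$, take
$0\neq Q_i\in M_i$ and fewer than $N_{F_i}$ linearly independent
solutions $f_{ij}:M_i\to\operatorname{Frac}\cO(\infty)$. For $y$
outside a meagre set, the restrictions to the line (\ref{lines}) of
all the series $\theta^lf_{ij}(Q_i)$, $0\leq l<N_{F_i}$, are
algebraically independent over $\C(z)$.
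\end{cor}

\begin{proof}
We may regard the $f_{ij}$ as elements of $V_i$. Fix $k\notin\tau$ and
a fundamental matrix $\Phi_i$ of each $M_i$. A relation over
$L_{\overline\tau}(x_k)$ among their entries also holds for the
matrices $\Phi_ig_i$, with $g_i\in\SL(V_i)$. So the entries outside
the last columns are algebraically independent over
$L_{\overline\tau}(x_k)$.

For the same reason, the values on $Q_i$ of a basis of $V_i$ are
linearly independent over $L_{\overline\tau}$. Their
$\theta$-Wronskian is then nonzero, so the elements $\theta^lQ_i$,
$l<N_{F_i}$, form a basis of $M_i$. Using this basis, we see that the
$\theta^lf_{ij}(Q_i)$ and $x_k$ are algebraically independent over
$L_{\overline\tau}$. Thus every finite set of monomials in them has a
nonzero $\theta$-Wronskian. There are countably many such Wronskians,
and each of them is nonzero on a generic line.
\end{proof}

\section{Two-sided series solutions of $\M_A(\beta)$}\label{s-two}

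Fix a rational number $s_0>1$. Let $M$ be the pullback of $M_A(0)$ to
$\C(y,z)$ by (\ref{lines}), with the derivations
$\theta_i=y_i\partial_{y_i}$ and $\theta=z\partial_z$.

We use the Levelt--Turrittin theorem with parameters (see
\cite{Andre}). Over a finite extension of $\C(y)((z))$, the connection
$M$ is a sum of terms $e^q\otimes R_q$. Here $R_q$ has a lattice
stable under $\theta$ and the $\theta_i$. The \emph{exponential
factor} $q$ is a polynomial in a root of $1/z$, without constant term,
whose coefficients are algebraic over $\C(y)$. The decomposition is
defined over a finite covering of a Zariski open set of values of $y$.
The degree of $q$ is always measured in $1/z$.

For $t\geq1$, let $w^t$ have coordinates $1$ on $\tau$ and $t$ on
$\overline\tau$. Let $\Delta^t$ be the convex hull of $0$ and the
points $a_i/w_i^t$, and let $\lambda_t$ be its gauge function on
$\pos(A)$. The faces of $\Delta^t$ that avoid $0$, seen as sets of
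indices, form the \emph{umbrella} $\Phi^t$ of \cite{SW}. Choose a
rational $s\in(1,s_0)$ and put
$$\mu=s-1,\qquad\nu=s_0-1.$$
We take $s$ so close to $s_0$ that $\Phi^t$ is constant on $[s,s_0)$
and no exponential factor has degree in $(1/\nu,1/\mu]$.

Let $\sigma$ be a simplex in a maximal face $\eta$ of $\Phi^s$. For
$i\notin\sigma$ we have
\begin{equation}\label{signs}
\begin{array}{ll}
|b_{\sigma,i}|=m(b_{\sigma,i})=0&\text{if }i\in\eta,\\[2pt]
\langle w^s,b_{\sigma,i}\rangle>0,\quad
\langle w^{s_0},b_{\sigma,i}\rangle\geq0&\text{if }i\notin\eta.
\end{array}
\end{equation}
The first line holds because $\langle w^t,b_{\sigma,i}\rangle$
vanishes on an interval. It implies that the columns of $\eta$ lie in
an affine hyperplane that avoids $0$.

The set $\eta\cap\tau$ is contained in a facet. So we can choose
$y^0\in(\C^*)^n$ with $y^0_\tau=p_\tau$ and
$\bigl|\log|(y^0)^b|\bigr|>R$ for every $b=b_{\sigma,i}$ supported in
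a face of $\Phi^s$. The weight $-\log|y^0|$ refines $\Phi^s$ to a
regular triangulation $\mathrm T'$. We set
$$N=\sum_{\sigma\in\mathrm T'}\vol_{\Z^d}(\Delta_\sigma).$$

Let $U$ be a small ball around $y^0$. Let $\widehat K$ be the ring of
formal Laurent series in $z$ with coefficients holomorphic on $U$. Let
$\cB$ be the space of finite sums of series
$z^\alpha\sum_{m\in\Z}c_m(y)z^m$, with $\alpha\in\C$ and $c_m$
holomorphic on $U$, such that on each compact subset
\begin{equation}\label{growth}
|c_m|\leq C^{m+1}m!^{\mu},\qquad |c_{-m}|\leq C^{m+1}m!^{-\nu}
\qquad(m\geq0).
\end{equation}
Since $\mu<\nu$ and $m!\,i!\leq(m+i)!\leq2^{m+i}m!\,i!$, Cauchy
products converge absolutely, and $\cB$ is a differential ring with
constants $\C$. More precisely, if $\nu'>\mu$,
$|c_i|\leq C_1^{i+1}i!^\mu$ and $|c'_{-m}|\leq C_2C^mm!^{-\nu'}$, then
\begin{equation}\label{product}
\Bigl|\sum_{i\geq0}c_ic'_{-m-i}\Bigr|\leq C_3C^mm!^{-\nu'},
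\end{equation}
with the same $C$. If $q$ is a polynomial in $1/z$ of degree at most
$1/\nu$, with holomorphic coefficients, then $e^q\in\cB$.

The ring $K=\cB\cap\widehat K$ consists of Gevrey Laurent series. Any
given element of $\cO(s)$ pulls back to $K$ if $U$ is small enough. A
nonzero element of $K$ becomes a unit on a ball where its leading
coefficient does not vanish. We allow ourselves to replace $U$ by a
smaller ball finitely many times, so we can do linear algebra over $K$
as over a field.

\begin{lema}\label{gamma}
For $\sigma\in\mathrm T'$, the series $\phi_{\sigma,c}$ belongs to
$\cB$. The bounds (\ref{growth}) hold even if each term of the series
is replaced by its absolute value.
\end{lema}

\begin{proof}
Let $\eta\supseteq\sigma$ be a maximal face of $\Phi^s$. Write
$k=(k',k'')$, with $k'$ indexed by $\eta\setminus\sigma$, and put
$\kappa=|k''|$ and $u=u(k)$. By (\ref{signs}), $|u|$ and $m=m(u)$
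depend only on $k''$ and are $O(\kappa)$. Moreover, for some
$\delta>0$,
$$|u|+\mu m\geq\delta\kappa,\qquad |u|+\nu m\geq0.$$
The exponent of $z$ in the term $k$ is $m(v_\sigma)+m$.

Since $(|k|/\kappa)^{\kappa}\leq e^{|k|}$, we may replace
$|k|^{-|u|}$ by $\kappa^{-|u|}$ in (\ref{stirling}). For $R$ large,
the sum over $k'$ is then geometric, and it is bounded by
$C^{\kappa+1}\kappa^{-|u|}$.

If $m\geq0$, we use $\kappa^m\leq m^me^\kappa$ to bound this by
$m^{\mu m}C_1^{\kappa+1}\kappa^{-\delta\kappa}$, which is summable in
$k''$.

Let $m=-l<0$, so that $l=O(\kappa)$. If $\delta\kappa\geq2\nu l$, then
$|u|\geq\nu l+\delta\kappa/2$, and these terms contribute at most
$C_2^{l+1}l^{-\nu l}$. The number of the remaining $k''$ is polynomial
in $l$. For them $\kappa=O(l)$ and $|u|\geq\nu l$, which gives a bound
of the same form.
\end{proof}

\begin{lema}\label{splitting}
There is a decomposition of connections $K\otimes M=M'\oplus M''$,
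where the exponential factors of $M'$ have degree at most $1/\nu$ and
those of $M''$ have degree greater than $1/\mu$. Every solution with
values in $\cB$ or in $\widehat K$ vanishes on $M''$.
\end{lema}

\begin{proof}
The decomposition exists over $\widehat K$, and we must see that its
projector is Gevrey. This is the classical Gevrey splitting, whose
proof we recall. Fix $y$. By the asymptotic existence theorem, the
projector lifts to horizontal projectors on small sectors. The
difference of two lifts only involves exponentials $e^{\pm(q'-q'')}$,
with $q'$ from $M'$ and $q''$ from $M''$. Being flat, it is
exponentially small of order greater than $1/\mu$. The Ramis--Sibuya
theorem then gives the first bound in (\ref{growth}); see \cite{LR}
for both theorems. By Baire's theorem the bound is uniform on a
smaller ball.

For the second assertion we again fix $y$. By the Newton polygon, each
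$\xi\in M''$ satisfies an equation
$$\xi=\sum_{j=1}^{j_0}\sum_{i>j/\mu}p_{ji}z^i\theta^j\xi,\qquad
|p_{ji}|\leq C^ii!^\mu.$$
It has no nonzero solution whose exponents are bounded below, as the
lowest term shows. Let $z^\alpha\sum c_mz^m$ be a solution satisfying
(\ref{growth}). Choose $\nu'\in(\mu,\nu)$. The sequence
$\widetilde c_l=|c_{-l}|\,l!^{\nu'}$ is bounded, and
$\widetilde c_l\leq\epsilon_l\sup_{l'>l}\widetilde c_{l'}$, where
$$\epsilon_l=\sum_{j,i}C^ii!^\mu(|\alpha|+l+i)^j
\Bigl(\frac{l!}{(l+i)!}\Bigr)^{\nu'}.$$
Each term tends to $0$ as $l\to\infty$, since $i\nu'>j$. Fix $i_0$
with $i_0\nu'\geq j_0$. For $i\geq i_0$, the inequality
$(l+i)!/l!\geq(l+1)^{i_0}(i-i_0)!$ gives a summable majorant
independent of $l$. Hence $\epsilon_l\to0$. It follows that
$c_{-l}=0$ for large $l$, so the solution is zero.
\end{proof}

\begin{lema}\label{rank}
The rank of $M'$ is at most $N$.
\end{lema}

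\begin{proof}
We use a reduction in the style of Dwork. Extend scalars to a finite
extension $\mathbb E$ of $\C(y)((z))$ over which the formal summand
$M'$ decomposes. Normalize the valuation by $\val z=1$. The lattices
of the $R_q$ define a valuation on $M'$ with
$\val(\theta_i\xi)\geq\val\xi-1/\nu$.

Let $S=\Z^d\cap\pos(A)$. The images $\xi_\gamma$ of the monomials
$t^\gamma$, $\gamma\in S$, span $M'$. We have
$\theta_i\xi_\gamma=x_i\xi_{\gamma+a_i}$ and
$\val x_i=(w_i^s-1)/\mu$. Therefore
$$\val\xi_{\gamma+a_i}\geq\val\xi_\gamma-w_i^s/\mu.$$
On the cone over a face $\eta$ of $\Phi^s$, the function $\lambda_s$
is linear, and $\lambda_s(a_i)=w_i^s$ for $i\in\eta$. Also,
$S\cap\pos(\eta)$ is a finite union of translates of $\N\eta$. Hence
\begin{equation}\label{continuity}
\val\xi_\gamma\geq-\lambda_s(\gamma)/\mu-C\qquad(\gamma\in S).
\end{equation}

Filter $\mathbb E[S]$ by giving $ct^\gamma$ the weight
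$\val c-\lambda_s(\gamma)/\mu$. The set of weights is discrete. The
graded ring is the toric face ring of the fan over $\Phi^s$, with
coefficients in the graded field of $\mathbb E$. The operator $D_l$
induces on it the multiplication by $f_l=\sum a_{li}x_it^{a_i}$, where
$i$ runs over the indices that occur in $\Phi^s$.

This toric face ring is Cohen--Macaulay of dimension $d$, since the
fan has convex support (\cite{Kou}, \cite[Lemma 4.6]{Sta}). By
(\ref{signs}) it has a second, positive grading in which those
$t^{a_i}$ have degree one. For each face $\eta$, the hypersurface
$\sum_{i\in\eta}x_it^{a_i}=0$ of the torus is smooth, because the
$x_i$ are generic. So $f_1,\ldots,f_d$ is a system of parameters. The
quotient by them has dimension equal to the multiplicity, which is the
sum of the $\vol_{\Z^d}(\Delta_\eta)$ over the maximal faces. This sum
is $N$.

Thus there are $N$ monomials such that any element of $\mathbb E[S]$
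is congruent, modulo their span and the images of the $D_l$, to
elements of arbitrarily large weight. By (\ref{continuity}), the
images of the latter in $M'$ tend to $0$. Subspaces of $M'$ are
closed, so the $N$ monomials span $M'$.
\end{proof}

\begin{nota}\label{rankone}
A connection of rank one over $K$ is given by a closed $1$-form.
Integrating it term by term, we get a solution $e^qz^\alpha g$. Here
$q$ is the exponential factor, $\alpha\in\C$, and $g$ is a unit of
$K$. If $\deg q\leq1/\nu$, this solution is a unit of $\cB$.
\end{nota}

\begin{prop}\label{fundamental}
The $N$ series $\phi_{\sigma,c}$, $\sigma\in\mathrm T'$, define a
fundamental matrix of $M'$ that is invertible over $\cB$.
\end{prop}

\begin{proof}
They are solutions of $M'$ by Lemmas \ref{gamma} and \ref{splitting}.
Call them $\phi_1,\ldots,\phi_N$. For a generic weight that defines
$\mathrm T'$, they have distinct initial exponents $v_1,\ldots,v_N$.
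Choose polynomials $p_i$ with $p_i(v_j)=\delta_{ij}$. The series
$\det\bigl(p_i(\theta_1,\ldots,\theta_n)\phi_j\bigr)$ has a nonzero
term of exponent $\sum v_j$. The coefficient of each power of $z$ in
it is a monomial times an absolutely convergent Laurent series in $y$.
So the determinant is nonzero in $\cB$.

By Lemma \ref{rank}, $M'$ has rank $N$. The determinant is a nonzero
solution of $\bigwedge^NM'$. It is therefore a constant multiple of
the unit of Remark \ref{rankone}.
\end{proof}

\section{Algebraic relations along coordinate subspaces}\label{s-relations}

\subsection{Degeneration of a relation}

We keep the notation of Section \ref{s-two}. Define a weight $w$ by
$$w_i=\lambda_{s_0}(a_i)\quad(i\in\tau),\qquad w_j=s_0\quad(j\notin\tau).$$
Let $\sigma$ be a simplex in a maximal face $\eta$ of $\Phi^{s_0}$. By
convexity, $\langle w,b_{\sigma,i}\rangle\geq0$. Equality holds if and
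only if $i\in\eta$, or $i\in\tau$ and $a_i\in\pos(\eta)$.

Choose an integer $\ell>0$ that clears the denominators of all the
$w_i$ and $\langle w,b_{\sigma,i}\rangle$, and put
$\rho\cdot y=(\rho^{\ell w_i}y_i)_i$. Let $\cN$ be the ring of series
$\sum_{m\in\Z}c_m(\rho)z^m$ with the following properties. The $c_m$
are holomorphic on a given disc around $\rho=0$, they satisfy
(\ref{growth}) on its compact subsets, and
\begin{equation}\label{order}
\operatorname{ord}_{\rho=0}c_m\geq\epsilon m-C
\quad\text{for some }\epsilon,C>0.
\end{equation}

\begin{lema}\label{scaling}
Let $\sigma\in\mathrm T'$ and $y\in U$. Evaluated at
$(\rho\cdot y,z)$, the series $\phi_{\sigma,c}$ and its derivatives by
the $\theta_i$ belong to $\rho^\zeta z^\alpha\cN$ on the disc
$|\rho|<2$, for some $\zeta,\alpha\in\C$.
\end{lema}

\begin{proof}
By (\ref{signs}), $\sigma$ lies in a maximal face $\eta$ of
$\Phi^{s_0}$. Up to a common power of $\rho$, the term $k$ is
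multiplied by $\rho^{\ell\langle w,u(k)\rangle}$. In the notation of
Lemma \ref{gamma}, this exponent is a natural number and is
$O(\kappa)$. So the estimates of that lemma are unchanged. The same is
true for the polynomial factors produced by the $\theta_i$.

For (\ref{order}) it is enough to see that
$\langle w,b_{\sigma,i}\rangle=0$ implies $m(b_{\sigma,i})\leq0$. If
$i\in\eta$, this follows from
$$0\leq\langle w^s,b_{\sigma,i}\rangle=-(s_0-s)\,m(b_{\sigma,i}).$$
Otherwise $i\in\tau$ and $a_i=\sum_{j\in\eta}r_ja_j$ with $r_j\geq0$.
Then
$$m(b_{\sigma,i})=-\sum_{j\in\eta\setminus\tau}r_j+
\sum_{j\in\eta\setminus\sigma}r_j\,m(b_{\sigma,j})\leq0.\qedhere$$
\end{proof}

Now let $F$ be a facet with $s_F=s_0$, and let $\sigma\in\mathrm T$
lie in $F$. Then $\widetilde F$ is a maximal face of $\Phi^{s_0}$, and
$\langle w,b_{\sigma,i}\rangle=0$ exactly for $i\in B_F$. After
division by a power of $\rho$, the series
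$\phi_{\sigma,c}(\rho\cdot y,z)$ becomes a power series
$\widetilde\phi_{\sigma,c}$ in $z$ whose coefficients are holomorphic
for $|\rho|<2$. Its value at $\rho=0$ is the sum $\phi^0_{\sigma,c}$
of the terms of least $w$-weight. For $\psi=\theta^l\phi_{\sigma,c}$
we write $\widetilde\psi=\theta^l\widetilde\phi_{\sigma,c}$ and
$\psi^0=\theta^l\phi^0_{\sigma,c}$.

The next result does not require connectedness.

\begin{prop}\label{degeneration}
Let $\psi_1,\ldots,\psi_r$ be series of this form, attached to facets
with $s_F=s_0$. Assume that they are algebraically dependent over
$\cO(s)$. Then, for all $y$ in a nonempty open set, the series
$\psi_i^0(y,z)$ are algebraically dependent over $\C(z)$.
\end{prop}

\begin{proof}
\emph{Step 1. Choice of the coefficients.} Let $j_0$ be the degree of
a relation, and set $E=\bigoplus_{j\leq j_0}\Sym^j(M'^{\oplus r})$. By
Lemma \ref{splitting}, each $\psi_i$ is the value of a solution
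$M'\to\widehat K$ on an element $\theta^l\cdot1$. These solutions
define a morphism $E\to\widehat K$. Let $E'$ be its image and $h$ its
rank. By a \emph{monomial} of $E$ we mean a product of derivatives, by
$\theta$ and the $\theta_i$, of the generators $1$ of the $r$
summands. Monomials span $E$.

Among the monomials in the $\psi_i$ of degree at most $j_0$, choose a
minimal $K$-linearly dependent family $P_0,\ldots,P_a$. Complete
$P_1,\ldots,P_a$ by images of monomials to a basis $P_1,\ldots,P_h$ of
$E'$. The exponential factor $q$ of $\bigwedge^hE'$ is a sum of
exponential factors of $M'$. So $\deg q\leq1/\nu$, and the
coefficients of $q$ are algebraic in $y$. By Remark \ref{rankone}
there is a nonzero solution
$\pi:\bigwedge^hE'\to e^qz^\alpha K\subseteq\cB$. Put
$$\pi_i=(-1)^i\pi(P_0\wedge\cdots\wedge\widehat{P_i}\wedge\cdots\wedge P_h),
\qquad g_i=e^{-q}z^{-\alpha}\pi_i\in K.$$
Cramer's rule gives $\sum_{i=0}^ag_iP_i(\psi)=0$, and $g_0$ is a unit.

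We can also view $\pi$ as a solution of $\bigwedge^hE$ in $\cB$.
Proposition \ref{fundamental} provides an invertible fundamental
matrix of this connection, and the constants of $\cB$ are $\C$. Hence
each $\pi_i$ is a polynomial, with complex coefficients, in the series
$\phi_{\sigma,c}$, $\sigma\in\mathrm T'$, and their derivatives.

\emph{Step 2. Continuation towards $\rho=0$.} Fix $y\in U$ and
evaluate at $\rho\cdot y$, for $\rho$ near $1$. The coefficients of
$q$ become algebraic functions of $\rho$. By Lemma \ref{scaling},
$z^{-\alpha}\pi_i$ is a finite sum of elements of the spaces
$\rho^\zeta\cN$. Thus $g_i$ can be continued, with the bounds
(\ref{growth}), along a path from $1$ to a small punctured disc around
$0$. The relation, and the vanishing of the coefficients of $g_i$
below a fixed power of $z$, are identities between analytic functions
of $\rho$. So they persist.

After replacing $\rho$ by a power of it, $q$ is meromorphic at
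$\rho=0$. The functions $\rho^\zeta$, for $\zeta$ in distinct classes
modulo $\Z$, are linearly independent over single-valued functions. We
keep one class and multiply by powers of $\rho$ and $z$. This gives a
nontrivial relation
\begin{equation}\label{relation}
\sum_{i=0}^ag_iP_i(\widetilde\psi)=0,\qquad e^qg_i\in\cN,
\end{equation}
on a small disc. The new $g_i$ are power series in $z$. They satisfy
(\ref{growth}) on compact subsets of the punctured disc.

\emph{Step 3. The factor $q$ has no pole at $\rho=0$.} Write
$q=q^++q^-$, where $q^-$ is the polar part in $\rho$. We have
$e^{\pm q^+}\in\cN$. So, if $g$ is one of the nonzero $g_i$, then
$e^{q^-}g\in\cN$. Suppose that $q^-\neq0$, and let $u(\rho)z^{-l}$ be
its leading term in $1/z$. Then $u$ has a pole at $0$, and
$1/l\geq\nu>\mu$.

On a small circle $|\rho|=\rho_0$, the coefficient of $z^{-m}$ in
$e^{q^-}$ is $O(C^mm!^{-1/l})$ for some $C$. By (\ref{product}), the
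same holds for $e^{q^-}g$. The coefficients of $e^{q^-}g$ are
holomorphic at $0$, so the maximum principle extends this bound to
$|\rho|\leq\rho_0$.

Now fix $\rho\neq0$ in that disc with $g(\rho,z)\neq0$. The inverse of
$g(\rho,z)$ is a Gevrey Laurent series. Multiplying by it and using
(\ref{product}) again, we see that the coefficient of $z^{-m}$ in
$e^{q^-}$ is $O((2C)^mm!^{-1/l})$. Only the implied constant depends
on $\rho$. So the type of $e^{q^-}$, as an entire function of $1/z$ of
order $l$, is bounded independently of $\rho$. This type is
$|u(\rho)|$, a contradiction.

\emph{Step 4. The limit.} By Step 3, $g_i\in\cN$. By (\ref{order}),
the coefficient of each power of $\rho$ in $g_i$ is a polynomial in
$z$. The terms of lowest order in $\rho$ in (\ref{relation}) give a
nontrivial linear relation over $\C[z]$ among the distinct monomials
$P_i(\psi^0)$.
\end{proof}

\subsection{Independence for facets of connected type}

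We can now prove Theorem \ref{main}. Order the values $s_F$
increasingly. Series of index less than $s_0$ lie in $\cO(s)$ for
$s<s_0$ close to $s_0$, and so do their derivatives. It is therefore
enough to fix $s_0$, and to prove that the series of the theorem with
$s_F=s_0$ are algebraically independent over $\cO(s)$ for such $s$. By
Proposition \ref{degeneration}, we only need to see that their initial
forms are as in Corollary \ref{rational}. Condition (\ref{sameindex})
holds by construction.

Fix a facet $F$ of connected type with $s_F=s_0$, put $B=B_F$, and fix
a class $\varepsilon\in\Z^d/\Z B$. Among the $k\in\N^{\overline B}$
with $A_{\overline B}k\in\varepsilon$, let $I_\varepsilon$ be the set
of those that minimize
$$\sum_{i\notin B}k_i\bigl(w_i-h_F(a_i)\bigr).$$
This set is nonempty, because the columns outside $B$ generate the
finite group $\Z^d/\Z B$. It is finite, because $w_i>h_F(a_i)$ for
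$i\notin B$. Choose $k^0\in I_\varepsilon$ and put
$$\chi=-A_{\overline B}k^0,\qquad
Q=\sum_{k\in I_\varepsilon}\frac{x_{\overline B}^k}{k!}\,
t^{A_{\overline B}(k-k^0)}\in M_B(\chi).$$
The monomials $x_{\overline B}^k$ are linearly independent over
$\C(x_B)$, and the class of $1$ is not zero. Hence $Q\neq0$.

Write $\phi^B_{\sigma,c}(\beta)$ for the $\Gamma$-series of $A_B$. For
$i\in B$ we have
$\partial_i\phi^B_{\sigma,c}(\beta)=\phi^B_{\sigma,c-a_i}(\beta-a_i)$.
So, for $\sigma\in\mathrm T$ in $F$ and $c\in\Z^d/\Z\sigma$ contained
in $\varepsilon$, the rule
$$f_{\sigma,c}(t^\gamma)=\phi^B_{\sigma,c+\chi-\gamma}(\beta+\chi-\gamma)$$
defines a solution of $M_B(\chi)$. These solutions are linearly
independent, and their number is $\vol_{\Z B}(\Delta_F)<N_F$. Grouping
the terms of $\phi_{\sigma,c}$ by their exponents outside $B$, we get
$$\phi^0_{\sigma,c}=\sum_{k\in I_\varepsilon}\frac{x_{\overline B}^k}{k!}\,
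\phi^B_{\sigma,c-A_{\overline B}k}(\beta-A_{\overline B}k)
=f_{\sigma,c}(Q).$$

As $F$ and $\varepsilon$ vary, the pairs $(F,\chi)$ satisfy
(\ref{distinct}). By Corollary \ref{rational}, the series
$\theta^l\phi^0_{\sigma,c}$, $l<N_F$, are algebraically independent
over $\C(z)$ for $y$ outside a meagre set. Such a set contains no
nonempty open set, and Theorem \ref{main} follows. \qed

\section{Facets that are not of connected type}\label{s-sharp}

The hypothesis of Theorem \ref{main} is the weakest possible among
those that only involve the columns of $B_F$.

\begin{prop}
Let $F$ be a facet with $s_F>1$ that is not of connected type. There
is a pair $(A',\tau')$ having $F$ as a facet, with the same $s_F$ and
the same $B_F$, for which the series $\phi_{\sigma,c}$ with
$\sigma\subseteq F$ are algebraically dependent over $\C$.
\end{prop}

\begin{proof}
Write $B_F=B'\sqcup B''$, with complementary linear spans. Choose
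primitive vectors $u'\in\Z B'$ and $u''\in\Z B''$ on which $h_F$ is
positive. Let $A'$ consist of $B_F$ and the two columns $-u'/2$ and
$-u''/2$, in the lattice that they all generate. Let $\tau'$ consist
of $B_F\cap\tau$ and these two columns. As $h_F$ is negative on them,
$F$, $s_F$ and $B_F$ do not change.

The matrix $A'$ is a direct sum. For a simplex
$\sigma=\sigma'\sqcup\sigma''$ in $F$, the group $\Z A'/\Z\sigma$ is a
product of two nontrivial groups, and
$\phi_{\sigma,(c',c'')}=\phi_{\sigma',c'}\,\phi_{\sigma'',c''}$. For
nonzero classes $c'$ and $c''$ we get
$$\phi_{\sigma,(0,0)}\,\phi_{\sigma,(c',c'')}
=\phi_{\sigma,(c',0)}\,\phi_{\sigma,(0,c'')}.\qedhere$$
\end{proof}

Connectedness of the whole matrix $A$ is not a substitute for that of
$B_F$, even along a hyperplane.

\begin{ejem}
Consider the connected matrix
$$A=\begin{pmatrix}1&0&-1&2\\0&3&1&0\end{pmatrix}$$
and $Y_\tau=\{x_4=0\}$. The facet $F=\{1,2\}$ has $s_F=2$ and volume
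$3$, and $B_F=\{1,2,4\}$ is not connected. Put
$$E(b)=\sum_{j\geq0}\frac{x_1^{b-2j}x_4^j}{\Gamma(1+b-2j)\,j!}.$$
The three basic solutions of index $2$ are
$$\phi_c=\sum_{k\geq0,\ k\equiv c\ (\mathrm{mod}\ 3)}
\frac{x_2^{(\beta_2-k)/3}\,x_3^k}{\Gamma(1+(\beta_2-k)/3)\,k!}\,E(\beta_1+k),
\qquad c=0,1,2.$$
The recurrence $bE(b)=x_1E(b-1)+2x_4E(b-2)$ gives
$$E(\beta_1+k)=p_kE(\beta_1)+q_kE(\beta_1-1),$$
with polynomials $p_k,q_k$ that are uniformly bounded on compact sets.
The numerical coefficient of the term $k$ in $\phi_c$ is
$O(C^kk!^{-2/3})$. Hence
$$\phi_0,\phi_1,\phi_2\in\cO(1)E(\beta_1)+\cO(1)E(\beta_1-1).$$
So $\Sol_2/\Sol_1$ has dimension $3$, while the transcendence degree
of $\cO(1)[\Sol_2]$ over $\cO(1)$ is at most $2$.
\end{ejem}

\end{document}
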